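# A short proof that the twisted Calabi flow converges near the J-flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Li proved that on a cscK manifold the twisted Calabi flow with small parameter $s$ exists for all time and converges exponentially, and that convergence is an open condition on $s\in(0,1)$. We prove both theorems by one continuity argument. It rests on an elementary regularity estimate whose constants do not depend on $s\in[0,1]$, although the order of the equation drops at $s=0$.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n$, and let $\chi$ be another Kähler form. Write $\omega_\varphi=\omega+i\partial\bar\partial\varphi$ and, as in [HL1], $\mathcal H=\{\varphi\in C^4(M):\omega_\varphi>0\}$. For $s\in[0,1]$ and $\psi\in\mathcal H$, the twisted Calabi flow is
$$\dot\varphi=s\,\mathcal R(\varphi)+(1-s)\,\mathcal J(\varphi),\qquad \varphi(0)=\psi. \tag{1}$$
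Here $\mathcal R(\varphi)=R(\omega_\varphi)-\underline R$ and $\mathcal J(\varphi)=\underline\chi-\operatorname{tr}_\varphi\chi$, where the cohomological constants $\underline R,\underline\chi$ make both averages against $\omega_\varphi^n$ vanish. This is the J-flow for $s=0$ and the Calabi flow for $s=1$. Stationary points give *twisted cscK metrics*.

A *solution* on $[0,T)$ is a path $\varphi\in C([0,T);C^3(M))$ with $\omega_\varphi>0$ that is smooth and satisfies the equation for $t>0$.

### Known results

Chen [C2] conjectured that (1) exists for all time. For $s=0$ he proved this in [C1], and Song and Weinkove [SW] characterized convergence. Pook [P] studied the twisted Calabi flow on Riemann surfaces. Hashimoto [H] and Zeng [Z] constructed stationary points for small $s$. He and Li [HL2] proved stability of stationary points, in a neighbourhood that shrinks as $s\to0$.

The results reproved here are the main theorems of [HL1].

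**Theorem (He–Li).** *Suppose $\chi=\omega$ is cscK, and let $\psi\in\mathcal H$.*

1. *For all small $s>0$, the flow (1) exists for all time and converges exponentially to $\omega$.*
2. *If the flow with parameter $\sigma\in(0,1)$ exists for all time and converges smoothly to a twisted cscK metric, then for all $s$ near $\sigma$ the flow exists for all time and converges exponentially to $\omega$.*

Their proof is the only one I know. It constructs approximate solutions to high order in $s$ and inverts the linearized operator with a loss $s^{-\kappa}$. It then runs three contraction arguments, one of them in exponentially weighted spaces. Part 2 also uses the stability theorem of [HL2].

### What is new

We prove the following without any of those constructions.

**Theorem 1.** *Let $\psi\in\mathcal H$. For each $s\in[0,1]$, (1) has a unique maximal solution $\varphi_s$. Let $\mathcal G$ be the set of $s\in[0,1)$ for which $\varphi_s$ exists for all time and $\omega_{\varphi_s(t)}$ converges smoothly to a Kähler metric.*

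* **(a)** *$\mathcal G$ is open in $[0,1)$. For $s\in\mathcal G$, $\varphi_s(t)$ converges exponentially in every $C^k$ to a stationary point, at a rate locally uniform in $s$.*
* **(b)** *If $\mathcal J$ vanishes at some smooth Kähler potential, in particular if $\chi=\omega$, then $0\in\mathcal G$.*
* **(c)** *If $\chi=\omega$ is cscK, then the limit metric is $\omega$ for every $s\in\mathcal G$.*

Both parts of the He–Li theorem follow at once. In addition, $\chi$ is arbitrary in (a), the cscK hypothesis serves only to identify the limit, and the rate does not degenerate as $s\to0$. The argument of [HL1] gives decay $e^{-\eta st}$. We do not address whether $\mathcal G$ is closed.

The idea is simple. At length scale $\rho$ the equation damps at rate $(1-s)\rho^{-2}+s\rho^{-4}$. Under a $C^3$ bound, freezing its coefficients at that scale causes an error $O((1-s)\rho^2+s)$. The error divided by the rate is $O(\rho^4)$, whatever $s$ is. So a $C^3$ bound improves itself, uniformly in $s$ and in time.

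### Results used

* **(I)** [MM] On a closed manifold, consider $\dot u=-A^{ij}A^{kl}\nabla_{ijkl}u+f$, where $A>0$ and $f$ depend smoothly on the 3-jet of $u$. Every smooth initial value has a smooth solution for a short time. This applies to (1) for $s>0$, after modifying the coefficients away from the jets of the initial value.
* **(II)** From any smooth Kähler potential the J-flow has a smooth solution for all time [C1]. If $\mathcal J$ vanishes at some smooth Kähler potential, this solution converges smoothly to a Kähler potential [SW, Theorem 1.1].
* **(III)** [BB] For a Kähler form $\alpha$, a Kähler class contains at most one metric $\omega'$ with $R(\omega')-\operatorname{tr}_{\omega'}\alpha$ constant.

We use (III) only for (c) when $s$ is not small. It is not needed for part 1 of the He–Li theorem.

Write $C^{k+1/2}$ for $C^{k,1/2}$. All norms are in the space variables. We also use the standard interpolation inequality on $M$:
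$$\|w\|_{C^k}\le C\|w\|_{L^2}^{\lambda}\|w\|_{C^\kappa}^{1-\lambda},\qquad \kappa>k,\quad\lambda=\frac{\kappa-k}{\kappa+n}. \tag{2}$$

### Conventions

Define the convex set
$$\mathcal B_K=\{\varphi\in C^3(M):\ \|\varphi\|_{C^3}\le K,\ \ \omega_\varphi\ge K^{-1}\omega\}.$$
A solution is *$K$-bounded* if it stays in $\mathcal B_K$. Fix $\varepsilon_K>0$ so that every function within $C^3$-distance $\varepsilon_K$ of $\mathcal B_{K/2}$ lies in $\mathcal B_K$.

Unless stated otherwise, $C,c>0$ depend only on $M,\omega,\chi,K$. They never depend on $s$ or on the length of the time interval.

## 2. Regularity, uniformly in $s$

The following lemma gains half a derivative. Its proof combines two known devices. One is to freeze the coefficients at the very point where Duhamel's formula is evaluated (see for example [CHN]). The other is to measure Hölder norms by mollification (see [T]).

Let $B_r\subset\mathbb R^m$ be the ball of radius $r$ about $0$. A dot denotes contraction of tensors.

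**Lemma 2.** *Let $s\in[0,1]$, $\beta\in\{0,\frac12\}$ and $T>0$. Let $u\in C([0,T];C^3(\overline B_3))$ satisfy*
$$\partial_tu=s(f-a\cdot D^4u)+(1-s)h,\qquad \partial_ih=b\cdot D^2\partial_iu+q_i\quad(1\le i\le m), \tag{3}$$
*where all functions are smooth for $t>0$. Suppose that on $B_3$, for each $t\in(0,T]$,*
$$\|u\|_{C^{3+\beta}}+\|(a,b,q)\|_{C^{1+\beta}}+\|(f,h)\|_{C^\beta}\le\Lambda,$$
$$a\cdot\xi^{\otimes4}\ge\Lambda^{-1}|\xi|^4,\qquad b\cdot\xi^{\otimes2}\ge\Lambda^{-1}|\xi|^2\qquad(\xi\in\mathbb R^m).$$
*Then*
$$\|u(T)\|_{C^{7/2+\beta}(B_1)}\le C(m,\Lambda)\,N,\qquad N=1+\min\{\|u(0)\|_{C^{4+\beta}(B_3)},\,T^{-1}\}.$$

*Proof.* Constants in this proof depend only on $m$ and $\Lambda$.

*Step 1: freezing.* Fix $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $v=\zeta u$. Fix $y\in B_1$ and set
$$d=|x-y|,\quad a_y=a(y,t),\quad b_y=b(y,t),\quad P_t=s\,a_y\cdot D^4-(1-s)\,b_y\cdot D^2 .$$
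By (3), on $\mathbb R^m$ we have
$$(\partial_t+P_t)v=s(\operatorname{div}X+Y)+(1-s)Z, \tag{4}$$
where
$$\begin{aligned}
X&=\zeta(a_y-a)\cdot D^3u,\\
Y&=\zeta f+a_y\cdot(D^4v-\zeta D^4u)-\operatorname{div}\big(\zeta(a_y-a)\big)\cdot D^3u,\\
Z&=\zeta h-b_y\cdot D^2v.
\end{aligned}$$
These involve at most three derivatives of $u$, so they are bounded in $C^\beta(\mathbb R^m)$.

On $B_2$ we have $X=(a_y-a)\cdot D^3u$ and $DZ=(b-b_y)\cdot D^3u+q$. Replacing $D^3u$ by its value at $y$ changes these two expressions by $O(d^{1+\beta})$ and leaves functions bounded in $C^{1+\beta}$. By Taylor's theorem,
$$X\equiv O(d^{1+\beta}),\qquad Y\equiv O(d^{\beta}),\qquad Z\equiv O(d^{2+\beta}) \tag{5}$$
modulo polynomials in $x$ with bounded coefficients, of degrees at most $1,0,2$ respectively. These estimates also hold outside $B_2$, because there $d\ge1$ and $X,Y,Z$ are bounded.

*Step 2: the kernel.* The symbol of $P_t$ is $p_t(\xi)=s\,a_y\cdot\xi^{\otimes4}+(1-s)\,b_y\cdot\xi^{\otimes2}$. For $0<r\le1$ and $0\le t\le T$, define a kernel $\Gamma_t$ and a length $\rho=\rho(t)$ by
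$$\widehat\Gamma_t(\xi)=\exp\Big(-r^2|\xi|^2-\int_t^Tp_\tau(\xi)\,d\tau\Big),$$
$$\rho=\max\big\{r,\ ((1-s)(T-t))^{1/2},\ (s(T-t))^{1/4}\big\}.$$
Then $\partial_t(\Gamma_t*v)=\Gamma_t*(\partial_t+P_t)v$. Moreover $\Gamma_T$ is the Gaussian $\gamma_r$ with $\widehat\gamma_r=e^{-r^2|\xi|^2}$, which does not depend on $y$.

Write $\widehat\Gamma_t(\xi/\rho)=e^{-Q(\xi)}$. The polynomial $Q$ has degree at most $4$. Its coefficients are bounded, because $\rho$ dominates each of the three lengths in its definition. Also $Q\ge c\min(|\xi|^2,|\xi|^4)$, because $\rho$ equals one of them. Hence $e^{-Q}$ lies in a fixed bounded subset of the Schwartz space, and so does its inverse Fourier transform. Scaling back gives
$$\int_{\mathbb R^m}|x|^\nu\,|D^j\Gamma_t(x)|\,dx\le C_{j,\nu}\,\rho^{\nu-j}\qquad(j,\nu\ge0). \tag{6}$$

*Step 3: integration in time.* Let $j\in\{5,6\}$ and $\mu=j-4-\beta>0$. Convolution with $D^j\Gamma_t$ annihilates the polynomials in (5). Moving the divergence in (4) onto the kernel and using (5) and (6), we get
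$$\big|\partial_tD^j(\Gamma_t*v)(y)\big|\le C\big((1-s)\rho^{-2-\mu}+s\rho^{-4-\mu}\big).$$
Integrate over $0<t<T$, substituting $\tau=(1-s)(T-t)$ in the first term and $\tau=s(T-t)$ in the second. The result is at most
$$C\int_0^\infty\Big(\max(r,\tau^{1/2})^{-2-\mu}+\max(r,\tau^{1/4})^{-4-\mu}\Big)d\tau\le Cr^{-\mu}.$$
Both $s$ and $T$ have disappeared.

At $t=0$, put either four or three derivatives on $v(0)$. Since $D^{j-4}\Gamma_0$ has integral zero, (6) gives
$$|D^j(\Gamma_0*v(0))|\le C\rho(0)^{-\mu}\min\{\|u(0)\|_{C^{4+\beta}},\ \rho(0)^{-1-\beta}\}\le CNr^{-\mu}.$$
The last step uses $\rho(0)\ge r$ and $\rho(0)^2\ge c\min(1,T)$. As $y\in B_1$ was arbitrary,
$$|D^j(\gamma_r*v(T))|\le CNr^{4+\beta-j}\quad\text{on }B_1,\qquad j=5,6. \tag{7}$$

*Step 4: integration in $r$.* Put
$$W_r=\partial_rD^3(\gamma_r*v(T))=2r\,\Delta D^3(\gamma_r*v(T)).$$
By (7), $|W_r|\le CNr^\beta$ and $|DW_r|\le CNr^{\beta-1}$ on $B_1$. For either value of $\beta$ this gives $\|W_r\|_{C^{\beta+1/2}(B_1)}\le CNr^{-1/2}$, which is integrable on $(0,1)$. On $B_1$,
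$$D^3u(T)=D^3(\gamma_1*v(T))-\int_0^1W_r\,dr,$$
and the first term is bounded in $C^1$. The lemma follows. ∎

**Proposition 3.** *A $K$-bounded solution of (1) satisfies*
$$\|\varphi(t)\|_{C^{7/2}}\le C(1+\|\psi\|_{C^4})\quad(t\ge0),\qquad \|\varphi(t)\|_{C^k}\le C_{k,\tau}\quad(t\ge\tau>0).$$

*Proof.* Take finitely many holomorphic coordinate balls $B_3$ such that the balls $B_1$ cover $M$. In each of them set
$$a\cdot D^4=g_\varphi^{i\bar j}g_\varphi^{k\bar l}\partial_i\partial_{\bar j}\partial_k\partial_{\bar l},\qquad b\cdot D^2=g_\varphi^{i\bar l}g_\varphi^{k\bar j}\chi_{k\bar l}\,\partial_i\partial_{\bar j}.$$
Both operators are uniformly elliptic for $\varphi\in\mathcal B_K$. The expression $\mathcal R(\varphi)+a\cdot D^4\varphi$ is a smooth function of $(x,D^2\varphi,D^3\varphi)$. The expression $\mathcal J(\varphi)$ is a smooth function of $(x,D^2\varphi)$ with linearization $b\cdot D^2$.

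Let $k\ge3$ and $|\alpha|=k-3$. By the chain rule, $u=\partial^\alpha\varphi$ and $h=\partial^\alpha\mathcal J(\varphi)$ satisfy (3). Here $f$ involves at most $k$ derivatives of $\varphi$, while $a,b,q,h$ involve at most $k-1$. So a $C^{k+\beta}$ bound for $\varphi$ on a time interval gives the hypotheses of Lemma 2, and hence a $C^{k+\beta+1/2}$ bound at its endpoint.

Taking $k=3$, $\beta=0$ and the interval $[0,t]$ gives the first estimate. The second follows by induction in steps of half a derivative, using the intervals $[t-\tau/2,t]$. ∎

## 3. Two energy estimates

Put $F=\log(\omega_\varphi^n/\omega^n)$ and $\Delta_\varphi=g_\varphi^{i\bar j}\partial_i\partial_{\bar j}$, so that
$$R(\omega_\varphi)=-\Delta_\varphi F+\operatorname{tr}_\varphi\operatorname{Ric}(\omega). \tag{8}$$
Through the end of Proposition 4, indices are real. The connection $\nabla$, the Laplacian $\Delta=\operatorname{tr}\nabla^2$, integrals and the Sobolev norms $\|\cdot\|_k=\|\cdot\|_{H^k}$ refer to the fixed metric $\omega$.

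Write $\Delta_\varphi=A^{ij}\nabla_{ij}$, where the symmetric tensor $A$ is a smooth function of $(x,\nabla^2\varphi)$. On $\mathcal B_K$ it is uniformly positive and bounded in $C^1$. Since $\nabla_jF=A^{kl}\nabla_{jkl}\varphi$, formula (8) becomes
$$\mathcal R(\varphi)=-\operatorname{div}V(\varphi)+U(\varphi),\qquad V^i(\varphi)=A^{ij}A^{kl}\nabla_{jkl}\varphi, \tag{9}$$
with $U$ a smooth function of $(x,\nabla^2\varphi,\nabla^3\varphi)$. In particular, for smooth $\varphi\in\mathcal B_K$,
$$\Big|\int z\,\mathcal R(\varphi)\Big|+\Big|\int z\,\mathcal J(\varphi)\Big|\le C\|z\|_{C^1}. \tag{10}$$

**Proposition 4.** *Let $\varphi,\tilde\varphi$ be $K$-bounded solutions with parameters $s,\sigma\in[0,1]$ and the same initial value. Then*
$$\|\varphi(t)-\tilde\varphi(t)\|_1^2\le e^{Ct}|s-\sigma|.$$

*Proof.* Let $w=\varphi-\tilde\varphi$ and $z=w-\Delta w$. For $t>0$,
$$\frac12\frac d{dt}\|w\|_1^2=s\int z\big(\mathcal R(\varphi)-\mathcal R(\tilde\varphi)\big)+(1-s)\int z\big(\mathcal J(\varphi)-\mathcal J(\tilde\varphi)\big)+(s-\sigma)\int z\big(\mathcal R(\tilde\varphi)-\mathcal J(\tilde\varphi)\big).$$
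The last integral is bounded by (10), since $\|z\|_{C^1}\le C$.

For the first integral, the mean value theorem gives
$$V^i(\varphi)-V^i(\tilde\varphi)=A^{ij}A^{kl}\nabla_{jkl}w+O(|\nabla^2w|),\qquad U(\varphi)-U(\tilde\varphi)=O(|\nabla^2w|+|\nabla^3w|).$$
Therefore, by (9),
$$\begin{aligned}
\int z\big(\mathcal R(\varphi)-\mathcal R(\tilde\varphi)\big)
&=-\int A^{ij}A^{kl}\,\nabla_i\Delta w\,\nabla_{jkl}w+O(\|w\|_2\|w\|_3)\\
&=-\int A^{ij}A^{kl}\,\nabla^p\nabla_{ik}w\,\nabla_p\nabla_{jl}w+O(\|w\|_2\|w\|_3)\\
&\le-c\|w\|_3^2+C\|w\|_2\|w\|_3\ \le\ C\|w\|_1^2 .
\end{aligned}$$
The second line comes from two integrations by parts, which exchange $\nabla_k$ with one derivative in $\Delta$. Curvature terms and terms containing $\nabla A$ go into the error. The last inequality uses $\|w\|_2^2\le C\|w\|_1\|w\|_3$ and Young's inequality.

For the second integral, average the linearization of $\mathcal J$ over the segment from $\tilde\varphi$ to $\varphi$. This gives $\mathcal J(\varphi)-\mathcal J(\tilde\varphi)=B^{kl}\nabla_{kl}w$, with $B$ uniformly positive and bounded in $C^1$. The same exchange yields
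$$\int z\,B^{kl}\nabla_{kl}w=-\int B^{kl}\,\nabla^p\nabla_kw\,\nabla_p\nabla_lw+O(\|w\|_1\|w\|_2)\le C\|w\|_1^2 .$$

Thus $\frac d{dt}\|w\|_1^2\le C(\|w\|_1^2+|s-\sigma|)$ and $w(0)=0$. Gronwall's inequality finishes the proof. ∎

The next estimate comes from the twisted form of Calabi's monotonicity formula (compare [HL2, §3]). We include the computation.

**Proposition 5.** *A $K$-bounded solution satisfies $\|\dot\varphi(t)\|_{L^2}\le Ce^{-c(1-s)t}$ for $t\ge1$.*

*Proof.* Here we use covariant derivatives and unitary frames of $\omega_\varphi$, and we integrate against $\omega_\varphi^n$. Put
$$v=\dot\varphi,\qquad E=\int v^2,\qquad \theta=(1-s)\chi-s\operatorname{Ric}(\omega_\varphi).$$
Then $v=\text{const}-\operatorname{tr}_\varphi\theta$, so $\dot v=-s\Delta_\varphi^2v+\theta_{i\bar j}v_{j\bar i}$. Since $\theta$ is closed, $\theta_{i\bar j,j}=(\operatorname{tr}_\varphi\theta)_i=-v_i$. Hence
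$$\int v\,\theta_{i\bar j}v_{j\bar i}=-\int\theta_{i\bar j}v_jv_{\bar i}+\int v|\partial v|^2 .$$
In $\frac12E'$, the last term cancels the contribution $\frac12\int v^2\Delta_\varphi v$ of the volume form. Bochner's formula $\int(\Delta_\varphi v)^2=\int(|v_{ij}|^2+\operatorname{Ric}_{i\bar j}v_jv_{\bar i})$ now gives
$$\tfrac12E'=-s\int(\Delta_\varphi v)^2-\int\theta_{i\bar j}v_jv_{\bar i}=-s\int|v_{ij}|^2-(1-s)\int\chi_{i\bar j}v_jv_{\bar i}.$$
We have $\int v=0$, and $\omega_\varphi,\omega,\chi$ are uniformly equivalent. So the Poincaré inequality gives $E'\le-c(1-s)E$. Finally, $E(1)\le C$ by Proposition 3. ∎

## 4. Local existence and continuation

**Proposition 6.** *For $\psi\in\mathcal H$ and $s\in[0,1]$, (1) has a unique maximal solution. If it is $K$-bounded for some $K$, it exists for all time.*

*Proof.* On a compact time interval every solution is $K$-bounded for some $K$. So uniqueness is Proposition 4 with $s=\sigma$. For smooth $\psi$, existence is (I) or (II).

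Suppose a solution is $K$-bounded on $[0,T)$ with $T<\infty$. Proposition 3 and the equation bound all its space-time derivatives near $T$. It therefore extends smoothly to time $T$, and then beyond $T$ by (I) or (II).

It remains to prove existence when $\psi$ is only $C^4$. Choose $K$ and smooth $\psi_j\in\mathcal B_{K/2}$ with $\psi_j\to\psi$ in $C^4$. Let $\varphi^j$ be the solution starting at $\psi_j$, and put $w_j=\varphi^j-\psi_j$.

As long as $\|w_j\|_{C^3}\le\varepsilon_K$, the solution is $K$-bounded, and (10) with $z=w_j$ gives $\|w_j(t)\|_{L^2}^2\le Ct$. By Proposition 3 and (2),
$$\|w_j(t)\|_{C^3}\le C't^{\lambda/2},\qquad\lambda=\frac1{2n+7},$$
with $C'$ independent of $j$. Choose $t_0>0$ with $C't_0^{\lambda/2}<\varepsilon_K$. Then every $\varphi^j$ exists and obeys this bound on $[0,t_0]$.

By Proposition 3, a subsequence converges smoothly on compact subsets of $M\times(0,t_0]$. The limit satisfies the equation and $\|\varphi(t)-\psi\|_{C^3}\le C't^{\lambda/2}$, so it is a solution. ∎

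## 5. Proof of Theorem 1

### Convergence is equivalent to boundedness

Let $s<1$ and suppose $\varphi_s$ is $K$-bounded. It exists for all time by Proposition 6, and converges exponentially in $L^2$ by Proposition 5. By Proposition 3 and (2) with $\kappa=2k+n$, it converges exponentially in every $C^k$, at a rate at least $c(1-s)$. The limit lies in $\mathcal B_K$, and it is stationary because $\dot\varphi_s\to0$. In particular $s\in\mathcal G$.

Conversely, let $s\in\mathcal G$. The metrics $\omega_{\varphi_s}$ are uniformly positive and $\Delta\varphi_s$ converges smoothly, so $\varphi_s$ minus its mean is bounded in $C^3$. The mean is bounded too, because
$$\frac d{dt}\sum_{j=0}^n\int\varphi_s\,\omega^j\wedge\omega_{\varphi_s}^{n-j}=(n+1)\int\dot\varphi_s\,\omega_{\varphi_s}^n=0 .$$
So $\varphi_s$ is $K$-bounded for some $K$.

### Proof of (a)

Let $\sigma\in\mathcal G$, and choose $K$ so that $\varphi_\sigma$ stays in $\mathcal B_{K/2}$. Constants may now also depend on $\sigma$ and $\|\psi\|_{C^4}$.

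Let $0\le s\le(1+\sigma)/2$ and $w=\varphi_s-\varphi_\sigma$. Let $[0,T)$ be the largest interval on which $\varphi_s$ exists and $\|w\|_{C^3}<\varepsilon_K$. Both flows are $K$-bounded there. For every $L\ge1$ and $t<T$,
$$\|w(t)\|_{L^2}\le e^{CL}|s-\sigma|^{1/2}+Ce^{-cL}.$$
Indeed, Proposition 4 controls $w$ up to time $L$, and by Proposition 5 each flow moves by at most $Ce^{-cL}$ after time $L$.

Proposition 3 gives $\|w(t)\|_{C^{7/2}}\le C$. Hence, by (2),
$$\|w(t)\|_{C^3}\le C\big(e^{CL}|s-\sigma|^{1/2}+e^{-cL}\big)^{1/(2n+7)}\qquad(t<T).$$
Choose first $L$ large and then $|s-\sigma|$ small, so that the right side is at most $\varepsilon_K/2$. By continuity, $T$ is then the maximal existence time of $\varphi_s$. So $\varphi_s$ is $K$-bounded, and $s\in\mathcal G$. The same $K$ serves for all $s$ near $\sigma$, so the rate is locally uniform.

### Proof of (b)

Apply (II) to the smooth potential $\varphi_0(t_0)$ for a small $t_0>0$, and use uniqueness. If $\chi=\omega$, the hypothesis holds because $\mathcal J(0)=0$.

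### Proof of (c)

Since $\chi=\omega$ is cscK, $\omega$ is stationary for every $s$. For $0<s<1$ the claim follows from (III) with $\alpha=\frac{1-s}{s}\omega$.

For small $s\ge0$ we give a direct proof that avoids (III). By the proof of (a) with $\sigma=0$, the limit $\varphi$ lies in $\mathcal B_K$ with $K$ independent of $s$. Put $\eta=sF-(1-s)\varphi$. By (8) and $\mathcal J(\varphi)=\Delta_\varphi\varphi$, the stationary equation reads
$$(\Delta_\varphi\eta)\,\omega_\varphi^n=s\big(n\operatorname{Ric}(\omega)\wedge\omega_\varphi^{n-1}-\underline R\,\omega_\varphi^n\big).$$
Expand $\omega_\varphi=\omega+i\partial\bar\partial\varphi$ on the right. The term free of $\varphi$ vanishes because $\omega$ is cscK. So the right side is $s\,i\partial\bar\partial\varphi\wedge\Theta$, with $\Theta$ closed and $|\Theta|\le C$. Multiplying by $\eta$ and integrating by parts gives
$$\|d\eta\|_{L^2}\le Cs\|d\varphi\|_{L^2}.$$

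Next, $(e^F-1)\omega^n=i\partial\bar\partial\varphi\wedge\Sigma$, where $\Sigma=\sum_{j=0}^{n-1}\omega^j\wedge\omega_\varphi^{n-1-j}$ is closed, bounded and at least $\omega^{n-1}$. Since $F(e^F-1)\ge0$, integration by parts gives
$$0\le s\int F(e^F-1)\,\omega^n=\int\big(\eta+(1-s)\varphi\big)\,i\partial\bar\partial\varphi\wedge\Sigma\le\big(Cs-c(1-s)\big)\|d\varphi\|_{L^2}^2 .$$
For small $s$ this forces $d\varphi=0$, that is, $\omega_\varphi=\omega$. ∎
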